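\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\cO{{\mathcal O}}
\def\cI{{\mathcal I}}
\def\cZ{{\mathcal Z}}
\def\Pic{{\rm Pic}}
\def\Cl{{\rm Cl}}
\def\Nef{{\rm Nef}}
\def\Bl{{\rm Bl}}
\def\Sym{{\rm Sym}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Complete intersections that contain an Enriques surface]{Minimal models of Calabi-Yau complete intersections that contain an Enriques surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study terminal Calabi-Yau complete intersection threefolds with class group of rank two which contain a smooth Enriques surface. In type $(2,4)$ we show that the surface must be a Reye congruence, and that the list of minimal models found by Borisov and Nuer for a generic threefold is valid for all of them. For a linearly normal surface, the only other possible types are $(3,3)$ and $(2,2,3)$. We find all minimal models of every such threefold.
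\end{abstract}

\maketitle

\section{Introduction}
By a Calabi-Yau threefold we mean a complex projective threefold $X$ with terminal singularities, trivial canonical sheaf and $H^1(\cO_X)=0$. A minimal model of $X$ is a $\QQ$-factorial Calabi-Yau threefold together with a birational map to $X$. The nef cones of the minimal models divide the movable cone into chambers, and to know the birational geometry of $X$ is largely to know these chambers.

Gross and Popescu \cite{GP} obtained interesting examples by requiring a complete intersection to contain an abelian surface. Borisov and Nuer \cite{BN} did the same with an Enriques surface of degree $10$ in $\PP^5$, a so-called Fano model. Their main result says that a generic $(2,4)$ complete intersection through such a surface has exactly four minimal models. They left open the corresponding problem for $(3,3)$ complete intersections through an unnodal surface \cite[Section 6.2]{BN}.

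In this paper we remove from their theorem both the genericity and the assumption on the embedding, and we treat the other types of complete intersections. An Enriques surface $S$ on a Calabi-Yau complete intersection $X$ is never $\QQ$-Cartier, so $\Cl(X)$ has rank at least two. We assume that it has this smallest possible rank. Then $\Cl(X)$ is generated by the hyperplane class $H$ and the class $E$ of $S$. A Fano model $(S,H)$ is called a Reye model if it lies on a quadric, and a Cayley model if $(S,H+K_S)$ does. Neither can happen when $S$ is unnodal.

\begin{theorem}\label{main}
Let $X\subset\PP^r$ be a Calabi-Yau complete intersection threefold with $\Cl(X)$ of rank two which contains a smooth Enriques surface $S$. If $X$ is not of type $(2,4)$, assume that $S$ is linearly normal. Then $(X,S)$ belongs to one of the rows below, and the nef cones of the minimal models of $X$ are exactly the cones spanned by consecutive rays of that row.
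\begin{center}
\small
\begin{tabular}{c|l|l|c}
type & $S$ & rays & models\\ \hline
$(2,4)$ & Reye model & $E,\ H,\ 3H-E,\ 17H-6E,\ 48H-17E$ & $4$\\
$(3,3)$ & Reye or Cayley & $E,\ H,\ 3H-E$ & $2$\\
$(3,3)$ & other Fano model & $E,\ H,\ 5H-2E,\ 12H-5E$ & $3$\\
$(2,2,3)$ & degree $12$ in $\PP^6$ & $E,\ H,\ 2H-E$ & $2$
\end{tabular}
\end{center}
The last ray of the second row contracts a divisor onto a curve. Every other boundary ray of a movable cone defines a K3 fibration with a double fiber. All four rows occur, and every Fano model occurs in type $(3,3)$.
\end{theorem}

Let us say which parts were known. For generic $X$ and $S$, the first row is the main result of \cite{BN}, and the second is stated in \cite[Section 6.2]{BN}. Brooke and Marquand \cite{BM} recently showed, with the help of \textit{Magma}, that the quintics double along a very general Fano model define a Cremona transformation whose inverse is of the same kind. The classes $5H-2E$ and $12H-5E$ appear in their work, and for very general $X$ the third row can be deduced from it. Our argument is independent of theirs, uses no computer calculations, and applies to every $X$ and $S$. It obtains the third row from the second, using Wilson's idea \cite{W92} of flopping a ruled surface in the total space of a deformation. We have not seen the family in the fourth row elsewhere.

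Section \ref{background} collects the facts about Enriques surfaces that we use. In Section \ref{small} we construct the first two minimal models, find the possible types, and give examples. In Section \ref{degree} we show that an Enriques surface on a $(2,4)$ complete intersection is a Reye model. The remaining minimal models are found in Section \ref{bir}. Section \ref{comments} describes what is left open. Lemmas on flops and on trisecant lines are deferred to two appendices.

\section{Background: Enriques surfaces}\label{background}
Our general references are \cite{CD} and \cite{DK}.

\subsection{Polarizations and plane cubics}\label{cubics}
Let $H$ be an ample divisor on an Enriques surface $S$, and put $d=H^2$. Then $d$ is even and $h^0(kH)=k^2d/2+1$ for $k>0$. Let $\phi$ be the least degree of a nonzero effective divisor $F$ with $F^2=0$. One has $\phi^2\leq d$, and $H$ is very ample if and only if $\phi\geq3$. Assume that this is so. Then $d\geq10$, and $\phi=3$ if $d\leq14$.

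If $F^2=0$ and $HF=3$, then $h^0(H-F)\geq h^0(H)-3$ by Riemann-Roch. So $F$ is a plane cubic in any embedding of $S$ by a subsystem of $|H|$, and every quadric through $S$ contains its plane. There is no embedding of $S$ in $\PP^4$, since the double point formula would give $d^2-10d+12=0$.

If $d=12$, then $H$ is numerically a sum of four effective isotropic classes with pairwise products $1$, see the genus $7$ case in \cite{CDGK}. These classes are nef, since otherwise a reflection in a $(-2)$-curve would lower their degree below $3$. Each is therefore represented by the two half-fibers of an elliptic pencil. Thus $S$ contains eight plane cubics, each of which meets six of the others.

\subsection{Equations of the projective models}\label{equations}
We need the following results.
\begin{enumerate}
\item A linearly normal Enriques surface which is not a Reye model is projectively normal, and its ideal is generated in degrees at most three \cite[Theorem 1.1]{GLM}.
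\item A Reye model lies on a smooth quadric $Q={\rm Gr}(2,4)$ and is the Reye congruence of a regular web $W$ of quadrics in $\PP^3$, see \cite{CV}, \cite[Chapter 7]{DK}, \cite{DM}. The general member of $W$ is smooth. If $U$ is the tautological subbundle, there is an exact sequence
\begin{equation}\label{resolution}
0\to \Sym^2U\to W^\vee\otimes\cO_Q\to\cI_{S/Q}(3)\to0,
\end{equation}
and the ideal of $S$ is generated by the quadric and four cubics.
\item A Cayley model is the rank two locus of a symmetric $4\times4$ matrix of linear forms \cite{DM}, \cite[Section 2]{BN}. The determinant is a quartic singular along $S$. Reye and Cayley models contain $(-2)$-curves.
\item Fano models form an irreducible family, see \cite{CDGK}, where their moduli space is denoted $\mathcal E_{6,3}$.
\end{enumerate}
By (1) and (2), every Fano model is cut out by cubics and has $h^0(\cI_S(3))=10$.

\section{Complete intersections that contain an Enriques surface and their small modifications}\label{small}
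Throughout, $X$ is a Calabi-Yau complete intersection of degree $n$ with $\Cl(X)$ of rank two, and $S\subset X$ is a smooth Enriques surface of degree $d$. The singularities of $X$ and of its minimal models are isolated hypersurface singularities. The minimal models are factorial \cite[Lemma 5.1]{K88} and isomorphic to $X$ in codimension one, so we identify their Picard groups with $\Cl(X)$. On each of them we define the linear form $c_2$ by $\chi(\cO(x))=x^3/6+c_2x/12$.

\subsection{The first two models}
Let $cH^2$ be the second Chern class of a smooth complete intersection of the same type as $X$. Thus $c=7,6,5,4$ for the types $(2,4)$, $(3,3)$, $(2,2,3)$, $(2,2,2,2)$. Put $\delta=cd-12$.

\begin{proposition}\label{two}
The blowup $X^1=\Bl_SX$ is a minimal model, and $X^1\to X$ is a small contraction. Let $X^0$ be its flop.
\begin{enumerate}
\item On $X^0$ we have $E\cong S$ and $H^1(\cO(E))=0$. The pencil $|2E|$ is a K3 fibration, and $\Nef(X^0)=\langle E,H\rangle$.
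\item On both models $H^3=n$, $H^2E=d$, $HE^2=0$ and $c_2H=cn$. The pair $(E^3,c_2E)$ equals $(0,12)$ on $X^0$ and $(-\delta,12+2\delta)$ on $X^1$.
\item $\Cl(X)=\ZZ H\oplus\ZZ E$. If $aH+bE$ is effective, then $a\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Pic(X)=\ZZ H$ and $K_S$ is not ample, $S$ passes through a singular point of $X$. Near such a point write $S=\{x=z=0\}$ and $X=\{xp+zq=0\}$ in $\CC^4$. The equations $p=q=0$ define a finite subscheme $\Sigma$ of $S$. The blowups of the ideals $(x,z)$ and $(x,q)$ both replace the point by a $\PP^1$. They are local complete intersections which are regular in codimension one, hence normal. Being small over $X$, they are terminal. The strict transform $E$ of $S$ is Cartier on both, of degree $-1$ and $1$ respectively on the exceptional curve. This gives the projective threefolds $X^1$ and $X^0$, which are $\QQ$-factorial because $\Cl(X)$ has rank two.

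On $X^0$ the surface $E$ is given by $t=0$ in the chart $x=qt$, $z=-pt$. So $E\cong S$ and $X^0$ is smooth along $E$. Its normal bundle is $\omega_S$, which gives $H^1(\cO(E))=0$. The fibration is that of \cite[Proposition 8.1]{BN}, whose proof applies without change.

On $X^1$ the surface $E$ is the blowup of $S$ along $\Sigma$, so $E^3=K_E^2$ is minus the length of $\Sigma$. The scheme $\Sigma$ is the degeneracy locus of $N^\vee_{X/\PP^r}|_S\to N^\vee_{S/\PP^r}$, and Porteous' formula gives its length as $cd-c_2(S)=\delta$. The other numbers follow from adjunction and from $\chi(\cO(E))=1$.

Finally, any class can be changed by a multiple of $E$ so as to have degree zero on the exceptional curves. It then descends to $\Pic(X)=\ZZ H$. If $aH+bE$ is effective, its product with the nef classes $H$ and $E$ on $X^0$ is $ad\geq0$.
\end{proof}

We will use the notation
\[
D=2H-E,\qquad L=3H-E,\qquad M=4H-E.
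\]

\subsection{Walls}
Any two minimal models are connected by flops, and flops preserve smoothness \cite{Ko}. A boundary ray of a nef cone with positive cube is rational and defines a birational contraction \cite{K88}, \cite{K97}. If this contraction is small, its flop gives the adjacent chamber. A divisorial contraction or a fibration marks the boundary of the movable cone. So we only need to follow the chambers from $X^1$ onwards until we reach a wall of one of the last two kinds.

\begin{lemma}\label{walls}
Let $Z$ be a minimal model of $X$.
\begin{enumerate}
\item If a nef and big class $N$ contracts a prime divisor $G$ onto a curve, and $C$ is a component of a general fiber, then $GC\in\{-1,-2\}$.
\item If a primitive effective nef class $E'$ has $E'^2\equiv0$ and $c_2E'=12$, then $|2E'|$ is a K3 fibration with a double fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A general member of $|mN|$, $m\gg0$, is a smooth surface. It meets $G$ in a reduced union of fibers, whose components are $(-2)$-curves by adjunction. Hence $GC\geq-2$. These components span a single ray in $Z$ and their sum has negative square on the surface, so $GC<0$.

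(2) By log abundance \cite{KMM}, $E'$ defines a fibration over $\PP^1$. A general fiber $F\sim mE'$ is smooth with trivial canonical class and $\chi(\cO_F)=m>0$. So it is a K3 surface and $m=2$.
\end{proof}

\subsection{The possible types}
\begin{proposition}\label{types}
If $S$ is linearly normal, then either $X\subset\PP^5$ and $d=10$, or $X$ is of type $(2,2,3)$ and $d=12$.
\end{proposition}

\begin{proof}
We have $10\leq d\leq 2r$. If $r=6$ and $d=10$, the two quadrics through $X$ restrict to independent quadrics on the span of $S$. But a Fano model lies on at most one quadric. If $r=7$, then $S$ contains a plane cubic, and the intersection of quadrics $X$ contains its plane. But by Proposition \ref{two} every surface in $X$ has even degree $16a+db$.
\end{proof}

Examples of type $(2,4)$ are given in \cite{BN}. The next result supplies the others.

\begin{proposition}\label{examples}
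Let $X$ be a general $(3,3)$ complete intersection through any given Fano model. Then $X$ has $48$ ordinary double points and no other singularities, and $X^1$ is smooth with $(h^{11},h^{12})=(2,26)$. There are $(2,2,3)$ complete intersections through linearly normal Enriques surfaces of degree $12$ with the same properties.
\end{proposition}

\begin{proof}
We first find a surface of degree $12$ on a smooth intersection of two quadrics in $\PP^6$. Consider the involution $(u_i:v_i)\mapsto(u_i:-v_i)$ of $(\PP^1)^4$. A general even and a general odd form of degree $(1,1,1,1)$ cut out a smooth K3 surface which misses the fixed points. On the Enriques quotient $S$ the even forms give the seven sections of an ample class $H$. This class is a sum of four isotropic classes with pairwise products $1$, so $H^2=12$ and $\phi=3$.

The eight even monomials form pairs $x_j,y_j$ with the same product. Hence $S$ lies on a general hyperplane section of
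\[
\textstyle\sum_j\lambda_jx_jy_j=\sum_j\mu_jx_jy_j=0,\qquad \sum_j\lambda_j=\sum_j\mu_j=0,
\]
in $\PP^7$. If the ratios $(\lambda_j:\mu_j)$ are distinct, this fivefold is singular only at the coordinate points. So the hyperplane section $Y$ is smooth.

In the $(3,3)$ case put $Y=\PP^5$. In both cases $X$ is cut out in $Y$ by general cubics through $S$, and $\cI_{S/Y}(3)$ is globally generated. By the theorems of Bertini and Kleiman, $X$ is smooth away from $S$, the differentials of the cubics drop rank by at most one along $S$, and $\Sigma$ is reduced. Its $\delta=48$ points are thus ordinary double points.

The class $L$ is base-point free and big on $P=\Bl_SY$. Let $P\to\bar P$ and $X^1\to\bar X$ be the associated birational contractions. The class group of a normal projective variety of dimension at least four is isomorphic to that of a general member of an ample base-point free system \cite{RS}. Hence $\Cl(\bar P)\cong\Cl(\bar X)$.

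Since $\rho(P)=2$, the map $P\to\bar P$ contracts at most one prime divisor $G$. On $X^1$ the triple $(L^3,L^2H,LH^2)$ equals $(21,21,17)$ or $(48,36,24)$, so the form $(x,y)\mapsto Lxy$ is nondegenerate on the span of $H$ and $L$. Therefore the image of $G$, if $G$ exists, has codimension two, and $G\cap X^1$ is irreducible by Bertini's theorem. The two contractions thus have the same number of exceptional divisors, and $\rho(X^1)=2$. The Euler characteristic of $X^1$ is $-144+2\cdot48=-48$, which gives $h^{12}=26$.
\end{proof}

\section{Enriques surfaces on a complete intersection of type $(2,4)$}\label{degree}
Here we make no assumption on the embedding of $S$.

\begin{theorem}\label{reye}
If $X$ is of type $(2,4)$, then $S$ is a Reye model.
\end{theorem}

Let $Q$ be the quadric through $X$. We first reduce to the case $d=12$. There we find three six-secant lines, and we show that they are incompatible with the two-ray game on $X^1$.

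\begin{lemma}\label{bidegree}
The quadric $Q$ has rank at least five and is smooth along $S$. Either $d=10$, or $d=12$ and $S\cdot\Pi=6$ for every plane $\Pi\subset Q$.
\end{lemma}

\begin{proof}
If $Q$ had rank at most four, $H$ would be a sum of two effective classes of degree four. By Proposition \ref{two}(3) one of them would be a multiple of $E$, which is impossible as $d\geq10$.

Suppose that $Q$ is a cone over a smooth quadric threefold $Q'$. If the vertex were on $S$, the projection of $S$ would be a cycle of odd degree $d-1$ on $Q'$. But all surfaces on $Q'$ have even degree.

Now $S\cdot S=c_2(N_{S/Q})=7d-12$. If $Q$ is smooth, let $(a,b)$ be the bidegree of $S$, so that $a+b=d$ and $a^2+b^2=S\cdot S$. If $Q$ is a cone, its group of $2$-cycles is generated by a plane, and the same equations hold with $a=b=S\cdot\Pi=d/2$. In both cases $(a-b)^2=(d-2)(12-d)$, and the lemma follows.
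\end{proof}

\begin{lemma}\label{secants}
If $d=12$, then $X^1$ contains three distinct irreducible curves $C$ with $HC=1$ and $EC=6$.
\end{lemma}

\begin{proof}
Let $F$ be one of the eight plane cubics of Section \ref{cubics}, and $\Pi\subset Q$ its plane. A plane curve of degree $k$ on $S$ has square $k(k-3)$, so $k\leq3$ by the Hodge index theorem. Thus the eight planes are distinct, and the ideal of $S\cap\Pi$ in $\Pi$ is $\cI_F\cI_R$ for a finite scheme $R$.

Surfaces in $X$ have degree divisible by four, so $\Pi\not\subset X$. Hence $X\cap\Pi=F+\ell$ for a line $\ell$, and $R\subset\ell$. The residual intersection formula \cite[Proposition 9.2]{Fu} gives
\[
6=S\cdot\Pi=c_1(N_{S/Q})F-(F^2)_\Pi+{\rm length}(R)=12-9+{\rm length}(R).
\]
So $R$ has length three. The strict transform $C$ of $\ell$ in $\Bl_R\Pi\subset\Bl_SQ$ lies on $X^1$, and $EC=F\ell+3=6$.

It remains to see that the eight planes give at least three different lines $\ell$. If $Q$ is smooth, a line lies in only two planes of $Q$, so we are done.

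If $Q$ is a cone, its planes correspond to the lines of $Q'$. A line of $Q$ which lies in two planes passes through the vertex, and corresponds to a point of $Q'$. All planes through it lie in a hyperplane. Since $d=12$, at most four of our planes are among them. If there were only two lines $\ell$, our eight lines in $Q'$ would therefore form two groups, with exactly four through a point $q_1$ and the other four through a point $q_2$. Each cubic meets six others, so a line of the first group would meet at least three lines of the second. But a line of $Q'$ which misses $q_2$ meets only one line through $q_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reye}]
If $d=10$, then $S$ is a Fano model, because it does not lie in $\PP^4$. Suppose that $d=12$.

We may assume that the minimal models are smooth. Indeed, $X^0$ is a $\QQ$-factorial Calabi-Yau threefold, so it has a smoothing \cite{NS}. This does not change $H^2(X^0,\ZZ)$, since the Milnor fibers are $2$-connected. The groups $H^1(\cO(E))$ and $H^1(\cO(kH))$, $k>0$, vanish. So the Enriques surface and the small contraction onto a $(2,4)$ complete intersection deform along with $X^0$.

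On $X^1$ we have $\delta=72$ and
\[
(M^3,M^2H,MH^2)=(8,32,20),\qquad (L^3,L^2H,LH^2)=(-36,0,12).
\]
Moreover, $h^0(M)\geq h^0(\cO_X(4))-h^0(\cO_S(4))=104-97=7$. Starting from $X^1$, flop $M$-negative rays for as long as possible. We arrive at a model $Z$ on which either $M$ is nef, or a nef class $N=L+uH$ with $u>1$ contracts a prime divisor. In the first case put $N=M$. Every flopped ray is positive on $H$ and negative on $N$, $M$ and $L$.

Let $C$ be one of the three curves of Lemma \ref{secants}. If $NC<0$, then by Lemma \ref{flop}(2) its strict transforms stay $N$-negative, so one of them is flopped. The class $\gamma$ of that transform satisfies
\begin{equation}\label{gamma}
H\gamma\geq1,\qquad M\gamma\leq-2,\qquad L\gamma\leq-3,\qquad N\gamma\leq NC.
\end{equation}

Suppose first that $M$ is nef on $Z$. By Lemma \ref{flop}(1) and \eqref{gamma}, on $Z$ we have
\[
M^3\geq8+3\cdot8=32,\qquad MH^2\geq20+3\cdot2=26,\qquad 0\leq M^2H\leq32-3\cdot4=20.
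\]
This contradicts the Hodge index inequality $(M^2H)^2\geq M^3\cdot MH^2$.

Suppose now that $N$ contracts a prime divisor $G=aH+bE$. Both $H$ and $E$ are positive on the contracted ray, so $b<0$. The divisor $G$ is a fixed component of $|M|$, so $0\leq a\leq4$, and $G\neq M$ because $h^0(M)>1$. On $X^1$ a general member of $|H|$ meets $G$ in an integral curve. Adjunction gives
\[
-2\leq HG(G+H)=8a(a+1)+12b(2a+1).
\]
The only possibility is $G=L$. Hence $N^2L=0$ on $Z$.

On $X^1$ we have $N^2L=12u^2-36$, and every flop increases this number. So $u\leq\sqrt3$ and $NC=u-3<0$. Now Lemma \ref{flop}(1) and \eqref{gamma} give
\[
0\geq12u^2-36+3\cdot3(3-u)^2=21u^2-54u+45.
\]
The right hand side is positive for all real $u$, a contradiction.
\end{proof}

\section{Birational models of $X$}\label{bir}
\subsection{Type $(2,4)$}
We follow \cite{BN} in producing the last two models by an involution. The main point is that the contraction defined by $L$ is small for every $X$.

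\begin{theorem}\label{t24}
In type $(2,4)$ we have $\Nef(X^1)=\langle H,L\rangle$. There is a birational involution $\sigma$ of $X$ which fixes $L$ and sends $(H,E)$ to $(17H-6E,48H-17E)$.
\end{theorem}

\begin{proof}
On $X^1$ we have $(L^3,L^2H,LH^2)=(4,12,14)$. By Theorem \ref{reye} and \eqref{resolution}, the fourfold $\hat Q=\Bl_SQ$ is the zero scheme in $Q\times\PP W$ of a section of $\Sym^2U^\vee\boxtimes\cO(1)$. The class $L$ defines the projection to $\PP W$, whose fiber over a quadric surface is the variety of lines on it. Over a quadric of rank at least three this variety consists of one or two smooth conics. Only finitely many members of $W$ have smaller rank. Otherwise a divisor of $\hat Q$ would map to a curve, whereas any divisor that misses the general fiber is a multiple of $L$.

Suppose that $L$ contracts a prime divisor $G\subset X^1$. From $GL^2=0$ and $GH^2>0$ we get $G=k(3L-H)$ with an integer $k>0$. Since $GLH=22k$, the image of $G$ is a curve. A component $C$ of a general fiber is a conic, so $GC=-2k$. By Lemma \ref{walls} we have $k=1$.

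We show that $3L-H$ is not effective. As $X^1\in|H+L|$, it is the zero scheme of a section of $(\cO(1)\oplus\Sym^2U^\vee)\boxtimes\cO(1)$. The Koszul resolution of $\cO_{X^1}(3L-H)$ has terms $K_j\boxtimes\cO(3-j)$, where
\begin{gather*}
K_0=\cO(-1),\qquad K_1=\cO(-2)\oplus\Sym^2U(-1),\qquad K_2=\Sym^2U(-2)^{\oplus2},\\
K_3=\cO(-4)\oplus\Sym^2U(-3),\qquad K_4=\cO(-5).
\end{gather*}
The last term is acyclic because of its factor $\cO_{\PP^3}(-1)$. By Bott's theorem, $K_0$ and $K_2$ are acyclic, $K_1$ has only $H^2$, and $K_3$ has only $H^4$. So $H^j$ of the $j$-th term vanishes for all $j$, and $h^0(3L-H)=0$. Thus $L$ contracts no divisor on $X^1$.

Let $\hat Q\to Y\to\PP W$ be the Stein factorization. The first map is a Mori fiber space, so $Y$ is $\QQ$-factorial of Picard number one \cite[Corollary 3.18]{KM}. Its general fiber is a conic, which meets $X^1$ twice. Let $\sigma$ be the covering involution of $X^1\to Y$. Since this map contracts no divisor, $H+\sigma^*H$ is pulled back from $Y$, and is a multiple of $L$. Intersecting with $L^2$ gives $\sigma^*H=6L-H$. The formula for $\sigma^*E$ follows.

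If $L$ were ample, $\sigma$ would be an automorphism of $X^1$. It is not, because $(6L-H)^3=-188\neq H^3$. So $L$ spans the second boundary ray of $\Nef(X^1)$.
\end{proof}

The nef cones of $X^0$ and $X^1$ and their images under $\sigma$ form a chain with a K3 fibration at each end. This is the first row of Theorem \ref{main}.

\subsection{Type $(2,2,3)$}
\begin{theorem}\label{t223}
If $X$ is of type $(2,2,3)$ and $d=12$, then $\Nef(X^1)=\langle H,D\rangle$, and $|2D|$ is a K3 fibration with a double fiber.
\end{theorem}

\begin{proof}
The surface $S$ lies on at least $28-25=3$ independent quadrics, so $D$ is effective. It has degree $12$, and every surface in $X$ has degree divisible by $12$. So $D$ is a prime divisor. On $X^1$ we have $D^3=D^2H=0$ and $c_2D=12$. By the Hodge index theorem on a resolution of $D$, the restriction $D|_D$ is numerically trivial. Hence $D$ is nef, and Lemma \ref{walls}(2) applies.
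\end{proof}

\subsection{Type $(3,3)$}
Let $S$ be a Fano model. Along $S$ the differentials of the two cubics have rank two, except at finitely many points where the rank is one. So $X^1$ is the complete intersection of two members of $|L|$ in $\Bl_S\PP^5$, and $L$ is base-point free. On $X^1$ we have
\begin{equation}\label{numbers}
L^3=21,\quad L^2D=0,\quad LD^2=-4,\quad D^3=0,\quad c_2L=54,\quad c_2D=0.
\end{equation}
These numbers are preserved by the reflection $(L,D)\mapsto(L,-D)$. It sends $H=L-D$ and $E=2L-3D$ to
\[
H'=5H-2E,\qquad E'=12H-5E.
\]

\begin{proposition}\label{special}
The class $L$ contracts a divisor on $X^1$ if and only if $S$ is a Reye or a Cayley model. The image of this divisor is then a curve.
\end{proposition}

\begin{proof}
For a Reye model $D$ is effective. For a Cayley model there is a quartic singular along $S$. If it had the form $l_1f_1+l_2f_2$, where $f_1,f_2$ are the equations of $X$, then $l_1df_1+l_2df_2$ would vanish on $S$, forcing $l_1=l_2=0$. So the quartic does not contain $X$, and $2D$ is effective. In both cases $L^2D=0$ shows that $L$ contracts a divisor.

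Conversely, a contracted prime divisor $G$ has class $kD$ with $k>0$. It maps onto a curve, because $LG^2\neq0$. For a component $C$ of a general fiber we have $GC=-kHC$, so $k\leq2$ by Lemma \ref{walls}. If $k=1$, then $S$ lies on a quadric. If $k=2$, then $HC=1$ and $EC=3$. The image of $G$ in $X$ is then an irreducible surface of degree $16$ swept out by trisecant lines of $S$. By Lemma \ref{trisecants}, $S$ is a Cayley model.
\end{proof}

This gives the second row of Theorem \ref{main}. We now deduce the third.

\begin{theorem}\label{t33}
If $S$ is neither a Reye nor a Cayley model, then $\Nef(X^1)=\langle H,H'\rangle$. The contraction defined by $H'$ is small. Its flop $X^2$ has nef cone $\langle H',E'\rangle$, and $|2E'|$ is a K3 fibration of $X^2$ with a double fiber.
\end{theorem}

\begin{proof}
Pairs consisting of a Fano model and a pencil of cubics through it form an irreducible variety $B$, by Section \ref{equations}. Choose a smooth irreducible curve $T\to B$ through three points: the point $b$ given by $X$, a point $0$ given by a general pencil through a Reye model, and a general point of $B$. The complete intersections in the blowups of $\PP^5$ form a family $\cZ\to T$ with $Z_b=X^1$. After removing finitely many other points of $T$, we may assume that this family is flat, that $Z_t$ is smooth for $t\neq b$, and that $S_t$ is neither Reye nor Cayley for $t\neq0$. All fibers have Picard number two, by Proposition \ref{examples}.

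\emph{Step 1: the general fiber.} By Proposition \ref{special}, Lemma \ref{family}(2) applies at $0$ with $N=L$. We obtain a family $\cZ^+$ with central fiber $Z_0$, in which $L$ specializes to $L$ and $D$ to $\lambda D$, with $\lambda<0$. Its general fiber is $Z_t$ or the flop of $Z_t$ along $L$-trivial curves. In either case $LD^2=-4$ on it, so $\lambda=-1$. Thus specialization in $\cZ^+$ exchanges $(H,E)$ with $(H',E')$.

In particular, the cube of $H$ on $Z_t^+$ is the cube of $H'$ on $Z_0$, which is $9$. A flop would make it smaller than $9$, by Lemma \ref{flop}(1). Hence $Z_t^+=Z_t$ for general $t$.

In $\cZ^+$ the class $H'$ specializes to $H$, which defines a small contraction of $Z_0$. By Lemma \ref{family}(1), $H'$ defines a nontrivial small contraction of the general $Z_t$. So $\Nef(Z_t)=\langle H,H'\rangle$. The flop $Z_t^2$ of this contraction specializes to the model $X^0$ of the threefold over $0$, and $(H',E')$ specializes to $(H,E)$. Therefore on $Z_t^2$
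\begin{equation}\label{numbers2}
H'^3=9,\quad H'^2E'=10,\quad H'E'^2=E'^3=0,\quad c_2H'=54,\quad c_2E'=12.
\end{equation}
Since $H^1(X^0,\cO(E))=0$, the Enriques surface deforms to a member of $|E'|$. It follows that $\Nef(Z_t^2)=\langle H',E'\rangle$.

\emph{Step 2: the nef cone of $X^1$.} Ampleness is an open condition, so $\Nef(X^1)\subseteq\langle H,H'\rangle$. Suppose that the inclusion is strict. The second boundary ray $N$ of $\Nef(X^1)$ is then ample on the general fiber. So it has positive cube and is rational. By Lemma \ref{family}, applied at $b$, it contracts a divisor $G$ with $c_2G=0$. By \eqref{numbers}, $G$ is a multiple of $D$, so $L$ contracts it. This contradicts Proposition \ref{special}.

Suppose next that $H'$ contracts a prime divisor $G$. From $GH'^2=0$ we get $G=k(10H'-9E')$ with a nonzero integer $k$. Since $GH'E'=100k$, the image of $G$ is a curve. But the degree of $G$ on any contracted curve is divisible by $9$, contrary to Lemma \ref{walls}. So the contraction is small.

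\emph{Step 3: the nef cone of $X^2$.} By Lemma \ref{family}(1), the flop $X^2$ is a specialization of $Z_t^2$. So \eqref{numbers2} holds on $X^2$, the class $E'$ is effective, and $\Nef(X^2)\subseteq\langle H',E'\rangle$. If this inclusion were strict, then as in Step 2 we would find a divisor $G$ on $X^2$ with $G^3=c_2G=0$. The second equation makes $G$ proportional to $2H'-9E'$, whose cube is $-1008$. Hence $E'$ is nef, and Lemma \ref{walls}(2) finishes the proof.
\end{proof}

Together with Propositions \ref{types} and \ref{examples}, this completes the proof of Theorem \ref{main}.

\section{Comments}\label{comments}
\subsection{Isomorphism classes of the models}
In type $(2,4)$ the symmetry of the movable cone comes from a birational involution. In type $(3,3)$ it generally does not.

\begin{proposition}
A general $(3,3)$ complete intersection through a general Fano model has no nontrivial birational automorphisms. Its three minimal models are therefore pairwise nonisomorphic.
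\end{proposition}

\begin{proof}
We keep the notation of the proof of Theorem \ref{t33}. An automorphism of $Z_0$ preserves $H$ and $L$, so it comes from a projective transformation preserving the Reye model $S_0$ and the pencil. The projective automorphisms of $S_0$ form a finite group. This group acts faithfully on $|\cI_{S_0}(3)|$, which contains the unions of the quadric with all hyperplanes. So for a general pencil $Z_0$ has no nontrivial automorphisms.

A birational automorphism of a general $X$ preserves the middle chamber. It is thus an automorphism of the polarized threefold $(X^1,L)$, of finite order, which fixes or exchanges $H$ and $H'$. Suppose that a nontrivial one exists. For a suitable $T$, after a finite base change, we get one on the generic fiber of $\cZ$. It identifies the generic fiber of $(\cZ,L+H)$ with that of $(\cZ,L+H)$ or $(\cZ^+,L+H')$. Near $0$ these are smooth polarized families of nonruled varieties, so the identification extends over $0$ by \cite{MM}.

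We obtain an automorphism of finite order of the common contraction of $\cZ$ and $\cZ^+$ by $L$. It acts trivially on $T$ and on the central fiber. Linearizing it at a smooth point of that fiber, we see that it is the identity, a contradiction.
\end{proof}

\subsection{Surfaces which are not linearly normal}
We do not know whether linear normality is automatic in the other types, as it is in type $(2,4)$. For nodal $X$, the number $h^{12}(X^1)$ is smaller by $\delta-1$ than that of a smooth complete intersection. Since it is nonnegative, $d$ is bounded. The cases that we have not decided are $d=12,14$ in type $(3,3)$, $d=14,16$ in type $(2,2,3)$, and $d=16,18$ in type $(2,2,2,2)$.

\section{Appendix 1: Flops}
The first lemma is well known. As usual, we identify divisor classes, and dually curve classes, on the two sides of a flop.

\begin{lemma}\label{flop}
Let $Z\dashrightarrow Z^+$ be the flop of an extremal ray $R$ on a smooth Calabi-Yau threefold.
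\begin{enumerate}
\item There is a finite list of classes $\gamma_j\in R$, to which each flopped curve contributes its class as a separate entry, such that
\[
(xyz)_{Z^+}=(xyz)_Z-\sum_j(x\gamma_j)(y\gamma_j)(z\gamma_j)
\]
for all divisor classes $x,y,z$.
\item If an irreducible curve $C$ is not flopped, the class of its strict transform lies in $[C]+R$.
\end{enumerate}
\end{lemma}

\begin{proof}
A neighborhood of the exceptional locus can be deformed so that this locus breaks up into disjoint $(-1,-1)$-curves, and each flopped curve deforms to at least one of them. Their classes are the $\gamma_j$, see \cite{Fr} and \cite[Section 1]{W99}.

For (2), fix a nonzero $\gamma\in R$ and take a common resolution which is an isomorphism away from the flopped curves. By the negativity lemma, the pullbacks of $x$ from $Z^+$ and from $Z$ differ by $(x\gamma)G$ for a fixed effective exceptional $\QQ$-divisor $G$. Now intersect with the strict transform of $C$.
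\end{proof}

The next lemma is a version of a construction of Wilson \cite[Section 4]{W92}. We give a proof because our central fiber may be singular.

Consider a flat projective family $\cZ\to T$ of $\QQ$-factorial Calabi-Yau threefolds of Picard number two over a smooth curve, smooth away from $0\in T$. Assume that two line bundles on $\cZ$ give a basis of the rational divisor classes on every fiber, and use them to identify these spaces. We shrink $T$ around $0$ as needed.

Let $N$ be a rational class which is nef and big, but not ample, on $Z_0$. Its multiples have no higher cohomology on $Z_0$, so their sections extend. Hence $N$ defines a contraction $g:\cZ\to\bar\cZ$ over $T$, whose fibers are the contractions $Z_t\to\bar Z_t$ defined by $N$.

\begin{lemma}\label{family}
Assume that $N$ contracts no divisor on the general fiber; this is automatic if it contracts none on $Z_0$. Then there is a family $\cZ^+\to T$ of the same kind, isomorphic to $\cZ$ in codimension one. Its general fiber is $Z_t$ if $N$ is ample on $Z_t$, and the flop of $Z_t\to\bar Z_t$ otherwise.
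\begin{enumerate}
\item If $Z_0\to\bar Z_0$ is small, then $N$ is not ample on the general fiber. The fiber $Z_0^+$ is the flop of $Z_0$, and specialization commutes with strict transform.
\item If $Z_0\to\bar Z_0$ contracts a prime divisor $G$, then $Z_0^+\cong Z_0$. In the family $\cZ^+$ the class $N$ specializes to $N$, and the class $G$ to $\lambda G$ with $\lambda<0$. If $N$ is ample on the general fiber, then $G^3=c_2G=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $g$ is small and crepant, and $(\cZ,Z_0)$ is plt by inversion of adjunction \cite[Theorem 5.50]{KM}. Let $A$ be ample on $\cZ$. By \cite{BCHM} there is a small projective morphism $g^+:\cZ^+\to\bar\cZ$ for which the transform of $-A$ is relatively ample. The pair $(\cZ^+,Z_0^+)$ is crepant to $(\cZ,Z_0)$, so it is also plt. Hence $Z_0^+$ is normal, has canonical singularities, and is crepant over $\bar Z_0$.

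The map $Z_0^+\to\bar Z_0$ is not an isomorphism. Otherwise $g^+$ would be an isomorphism near $\bar Z_0$. Then $g_*A$ would be $\QQ$-Cartier there, and $A$ would be trivial on the curves contracted by $g$.

A $\QQ$-factorial terminalization of $Z_0^+$ is a minimal model of $Z_0$ on which $N$ is nef. So it is $Z_0$ or, in the small case, possibly its flop. Either one has relative Picard number one over $\bar Z_0$, and must therefore equal $Z_0^+$. In the small case classes specialize to their strict transforms, and the ampleness of $-A$ shows that $Z_0^+$ is the flop. The same argument describes the other fibers.

In particular, $\cZ^+$ has only isolated hypersurface singularities. In dimension four these are factorial \cite[XI, 3.14]{SGA}, so line bundles on $\cZ$ transform to line bundles. If $Z_0\to\bar Z_0$ were small and $N$ were ample on the general fiber, then $\bar\cZ$ would be factorial for the same reason. This is impossible, as $g$ is a nontrivial small contraction. We have proved (1).

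In case (2), the two families agree near $Z_0\setminus G$. So the specialization $s(x)$ of a class $x$ in $\cZ^+$ differs from $x$ by a multiple of $G$. Thus $s(G)=\lambda G$ for some $\lambda$, and clearly $s(N)=N$. For a contracted curve $C$ it follows that $s(x)C=\lambda\,xC$ for all $x$. Taking $x=A$ gives $\lambda<0$.

Finally, if $N$ is ample on the general fiber, the two families have the same general fiber. Then $s$ preserves the cubic form and $c_2$. As $\lambda<0$, this forces $G^3=c_2G=0$.
\end{proof}

\section{Appendix 2: Trisecant lines of a Fano model}
Trisecants of Fano models were described by Conte and Verra \cite{CV}. We include a proof, by Reider's method, of the statement that we use.

\begin{lemma}\label{trisecants}
If a Fano model $S$ is not a Cayley model, then the lines that meet $S$ in a scheme of length three lie in finitely many planes.
\end{lemma}

\begin{proof}
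Let $R$ be such a scheme. A hyperplane through a length two subscheme of $R$ contains $R$. So Serre's construction gives a vector bundle
\[
0\to\cO_S\to\mathcal E\to\cI_R(H+K_S)\to0.
\]
We have $\chi(\mathcal E)=4$ and $h^2(\mathcal E)=0$. Choose four independent sections, and consider the map $\bigwedge^2\CC^4\to H^0(H+K_S)$. If its kernel contained no nonzero decomposable vector, it would have dimension at most one. The Pl\"ucker relation would then give a quadric through $(S,H+K_S)$, contrary to our assumption.

So $\mathcal E$ has a saturated subsheaf $\cO(A)$ with $h^0(A)\geq2$. This subsheaf maps nontrivially to $\cI_R(H+K_S)$. Hence $R$ lies on a curve $F\in|H+K_S-A|$, and
\[
HF-F^2=AF\leq c_2(\mathcal E)=3.
\]
The moving part of any pencil on $S$ is numerically a sum of at least two effective isotropic classes \cite{CD}, so it has degree at least six. Thus $HF\leq4$, and $F^2\leq0$ by the Hodge index theorem.

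There are now two possibilities. Either $F$ is a line, or $F^2=0$ and $HF=3$. The first is excluded, because the line spanned by $R$ does not lie on $S$. In the second case that line lies in the plane of the cubic $F$. There are only finitely many such cubics, since they do not move.
\end{proof}

\end{document}
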